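\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{properties}[theorem]{Properties}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problems}[theorem]{Problems}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[DISCRETELY LINDEL\"OF SPACES IN ZFC]{A DISCRETELY LINDEL\"OF SPACE\\ WHICH IS NOT LINDEL\"OF, IN ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Arhangel'skii by showing, with no axiom beyond
ZFC, that closures of discrete subspaces do not determine the Lindel\"of
property. In detail, let $\lambda$ be any singular cardinal of countable
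cofinality. Then:

(a) There is a zero-dimensional Hausdorff space $X$ of Lindel\"of number
$\lambda$ such that every discrete subspace of $X$, and even of
$X^\omega$, has Lindel\"of closure (Theorem \ref{main}).

(b) There is a Hausdorff topological group of Lindel\"of number $\lambda$
in which every discrete subspace has Lindel\"of closure (Corollary
\ref{group}).

(c) The space in (a) is $D$-compact exactly for those ultrafilters $D$
which are not $(\lambda,\lambda)$-regular (Proposition \ref{dcomp}).

The main tool is a general result: a compact zero-dimensional space
remains Lindel\"of when the members of countably many well-ordered towers
of closed $G_\delta$ sets are declared open (Theorem \ref{tower}).
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

A topological space is compact as soon as each of its discrete subspaces
has compact closure \cite{Tk}. Many other properties can be recognized in
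the same way; see \cite{ATW}.

A space is said to be \emph{discretely Lindel\"of} if each of its discrete
subspaces has Lindel\"of closure. Here a discrete subspace need not be
closed, and the name \emph{strongly discretely Lindel\"of} is used in
\cite{Ar, AB2}. Arhangel'skii \cite{Ar} asked whether every regular
discretely Lindel\"of space is Lindel\"of. The answer is affirmative for
Tychonoff spaces of countable tightness \cite{AB2} and for monotonically
normal spaces (see \cite{JTW}). As far as we know, no counterexample has
appeared, even under additional set-theoretical assumptions.

We show that the answer is negative in ZFC, and that it remains negative
if the hypothesis is imposed on the countable power of the space.

\begin{theorem}
\label{main}
For every singular cardinal $\lambda$ of cofinality $\omega$ there is a
zero-dimensional Hausdorff space $X$ such that:

(a) $X$ has Lindel\"of number $\lambda$;

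(b) every discrete subspace of $X^\omega$ has cardinality $\leq\lambda$;

(c) every subset of $X^\omega$ of cardinality $\leq\lambda$ has
Lindel\"of closure.

In particular, $X^\omega$ and all the finite powers of $X$ are discretely
Lindel\"of, but $X$ is not Lindel\"of.
\end{theorem}

The appearance of singular cardinals cannot be avoided. A discretely
Lindel\"of space is \emph{linearly Lindel\"of}, that is, every open cover
which is linearly ordered by inclusion has a countable subcover (see
\cite{AB2}). In such a space, an open cover of least cardinality among
those without a countable subcover has singular cardinality of cofinality
$\omega$. Thus $\lambda=\aleph_\omega$ gives the least possible Lindel\"of
number for a counterexample. Linearly Lindel\"of spaces which are not
Lindel\"of have been constructed by Mi\v s\v cenko \cite{Mi}, by Buzyakova
and Gryzlov (see \cite{AB1}), by Kunen \cite{Ku}, and by Kojman and
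Lubitch \cite{KL}, among others.

Let us fix the terminology. The \emph{Lindel\"of number} of a space is the
least infinite cardinal $\mu$ such that every open cover has a subcover of
cardinality $\leq\mu$. A space is \emph{zero-dimensional} if it has a base
of clopen sets; a zero-dimensional Hausdorff space is Tychonoff.

Let $D$ be an ultrafilter over $I$, and let $\mu$ be an infinite cardinal.
A function $\varphi:I\to\mu$ is a \emph{$\mu$-decomposition} of $D$ if
$\varphi^{-1}(A)\notin D$ whenever $A\subseteq\mu$ and $|A|<\mu$. If such
a function exists, $D$ is \emph{$\mu$-decomposable}. Notice that $D$ fails
to be $\omega$-decomposable exactly when it is countably complete. We call
$D$ \emph{$(\mu,\mu)$-regular} if it contains a family of $\mu$ sets, any
$\mu$ of which have empty intersection. A point $x$ is a \emph{$D$-limit}
of $(x_i)_{i\in I}$ if $\{i\in I\mid x_i\in U\}\in D$ for every
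neighborhood $U$ of $x$. A space is \emph{$D$-compact} if each of its
$I$-indexed sequences has a $D$-limit.

Our construction has a parallel in the way singular cardinals are treated by Lipparini
in \cite{Li}. There, regularity at a singular $\lambda$ is repeatedly split
into two alternatives, one living at $\cf\lambda$ and the other at
$\lambda^+$ (see Theorems 2.2 and 2.9 there), and results on ultrafilters
are then turned into results on compactness. The neatest form of the
dichotomy is the following.

\begin{theorem}
\label{dich}
\cite[Corollary 5.8]{Li}, \cite{Li2}
For $\lambda$ singular, the $(\lambda,\lambda)$-regular ultrafilters are
precisely those which are $\cf\lambda$-decomposable or
$\lambda^+$-decomposable.
\end{theorem}

In these terms, the construction can be described as follows. Start with a compact product in which a
certain set of points ``at infinity'' can be approached in both ways.
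Refine the topology so that the first alternative disappears: any
ultrafilter which converges to a point at infinity from the remaining
points must then be $\lambda^+$-decomposable (Section \ref{succ}). Next,
check that there are no discrete sets of cardinality $\lambda^+$ (Section
\ref{below}). It follows that no discrete set of remaining points
approaches infinity. This gives the example, provided the refined product
is still Lindel\"of (Section \ref{towers}). Theorem \ref{dich} itself will
be invoked only in Proposition \ref{dcomp}.

The only nonelementary fact needed for Theorem \ref{main} is the existence
of scales. For ordinal-valued functions on $\omega$, we write $f<^*g$ if
$f(n)<g(n)$ for all but finitely many $n$, and similarly for $\leq^*$.

\begin{theorem}
\label{scale}
{\rm (Shelah \cite[Chapter II]{Sh}; see also \cite{AM})}
If $\lambda$ is singular and $\cf\lambda=\omega$, then there are a strictly
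increasing sequence $(\kappa_n)_{n<\omega}$ of infinite regular cardinals
with supremum $\lambda$ and a sequence $(f_\xi)_{\xi<\lambda^+}$ in
$\prod_{n<\omega}\kappa_n$ such that:

(i) $f_\xi<^*f_\eta$ whenever $\xi<\eta<\lambda^+$;

(ii) for every $g\in\prod_{n<\omega}\kappa_n$ there is $\xi<\lambda^+$ with
$g<^*f_\xi$.
\end{theorem}

Several ingredients of the construction are classical. Products of the
ordinal spaces $\kappa_n+1$ underlie the examples of Mi\v s\v cenko
\cite{Mi} and Rudin \cite{Ru}, and scales have been used inside such
products in \cite{KS, KL}. The idea of declaring open the cones determined
by a scale, and the counting argument of Section \ref{below}, go back to
Todor\v cevi\'c \cite{To1, To2}. The new point is that the refinement of
the \emph{whole} compact product is Lindel\"of, for an arbitrary scale.

\section{From a singular cardinal to its successor.}
\label{succ}

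Fix $\lambda$, $(\kappa_n)_{n<\omega}$ and $(f_\xi)_{\xi<\lambda^+}$ as in
Theorem \ref{scale}. Let
\[
K=\prod_{n<\omega}(\kappa_n+1),
\]
and let $\pi$ be the product of the order topologies. Thus $(K,\pi)$ is a
compact zero-dimensional Hausdorff space of weight $\lambda$. For
$\xi<\lambda^+$ and $m<\omega$, put
\[
W_{\xi,m}=\{x\in K\mid x(n)>f_\xi(n)\text{ for every }n\geq m\},
\qquad
W_\xi=\bigcup_{m<\omega}W_{\xi,m}.
\]

\begin{properties}
\label{props}
(i) Each $W_{\xi,m}$ is a closed $G_\delta$ subset of $(K,\pi)$.

(ii) $W_{\xi,m}$ is a subset of $W_{\xi,m+1}$, and is open in it with
respect to $\pi$.

(iii) If $\xi<\eta$ and $m<\omega$, then $W_{\eta,m}\subseteq W_{\xi,m'}$
for some $m'$. In particular, $W_\eta\subseteq W_\xi$.

(iv) A point $x$ belongs to every $W_\xi$ if and only if $x(n)=\kappa_n$
for all but finitely many $n$.
\end{properties}

\begin{proof}
Each set $\{x\in K\mid x(n)>\beta\}$ is $\pi$-clopen; this gives (i) and
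(ii). In (iii), take $m'\geq m$ such that $f_\xi(n)<f_\eta(n)$ for all
$n\geq m'$.

The if-part of (iv) is clear. Conversely, suppose that
$A=\{n\mid x(n)<\kappa_n\}$ is infinite. Let $g$ agree with $x$ on $A$ and
vanish elsewhere. If $g<^*f_\xi$, then $x\notin W_\xi$.
\end{proof}

\begin{definition}
\label{space}
Let $\tau$ be the topology on $K$ generated by $\pi$ together with all the
sets $W_{\xi,m}$. Our space is
\[
X=\{x\in K\mid x(n)<\kappa_n\text{ for infinitely many }n\},
\]
with the topology induced by $\tau$.

For $x\in X$, let $\rho(x)$ be the least $\xi$ such that $x\notin W_\xi$;
it exists by \ref{props}(iv). For $\xi<\lambda^+$, let
\[
X_\xi=K\setminus W_\xi=\{x\in X\mid\rho(x)\leq\xi\}.
\]
\end{definition}

Since the $W_{\xi,m}$'s are $\pi$-closed, they are $\tau$-clopen. Hence
$(K,\tau)$ is zero-dimensional and Hausdorff. Moreover, each $X_\xi$ is
contained in $X$ and is closed in $(K,\tau)$, not merely in $X$.

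\begin{prop}
\label{basic}
(a) $X$ has an open cover with no subcover of cardinality $<\lambda$.

(b) Suppose that $D$ is an ultrafilter over $I$, and that a sequence
$(x_i)_{i\in I}$ of points of $X$ has a $D$-limit in $(K,\tau)$ which does
not belong to $X$. Then $i\mapsto\rho(x_i)$ is a $\lambda^+$-decomposition
of $D$.

(c) Every subset of $X^\omega$ of cardinality $\leq\lambda$ is contained in
$(X_\xi)^\omega$, for some $\xi<\lambda^+$.
\end{prop}

\begin{proof}
(a) The open sets $V_{n,\beta}=\{x\in X\mid x(n)\leq\beta\}$, for
$n<\omega$ and $\beta<\kappa_n$, cover $X$. Consider a subfamily of
cardinality $\mu<\lambda$. If $\kappa_n\leq\mu$, let $x(n)=\kappa_n$. If
$\kappa_n>\mu$, use the regularity of $\kappa_n$ to choose $x(n)<\kappa_n$
larger than every $\beta$ such that $V_{n,\beta}$ is listed in the
subfamily. Then $x$ belongs to $X$ and is not covered.

(b) By \ref{props}(iv), every $W_\xi$ is a $\tau$-neighborhood of the
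limit. Hence $\{i\in I\mid\rho(x_i)\leq\xi\}\notin D$ for every
$\xi<\lambda^+$. This is enough, since subsets of $\lambda^+$ of
cardinality $\leq\lambda$ are bounded.

(c) At most $\lambda$ points of $X$ occur as coordinates of members of the
given set. Let $\xi$ bound the values of $\rho$ at these points.
\end{proof}

\begin{remark}
\label{yk}
Clause (b) is false for $\pi$. Define $y_k\in X$ by $y_k(n)=\kappa_n$ for
$n<k$, and $y_k(n)=0$ for $n\geq k$. In $(K,\pi)$ the sequence
$(y_k)_{k<\omega}$ converges to the point $(\kappa_n)_{n<\omega}$, which is
not in $X$. This is the $\cf\lambda$ alternative which $\tau$
excludes.
\end{remark}

In order to deal with $X^\omega$, we write points of $K^\omega$ as
$y=(y_j)_{j<\omega}$, and we put
\[
W^j_{\xi,m}=\{y\in K^\omega\mid y_j\in W_{\xi,m}\}.
\]
The topology of $(K,\tau)^\omega$ is generated by that of $(K,\pi)^\omega$
together with the sets $W^j_{\xi,m}$.

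\section{Below the successor.}
\label{below}

We now show that discrete subspaces have cardinality less than
$\lambda^+$. The argument is a version of the one used by Todor\v cevi\'c
\cite{To1, To2} to find pointwise comparable members of a scale.

\begin{theorem}
\label{hl}
Suppose that, for every $i<\lambda^+$, $y^i$ is a point of
$(K,\tau)^\omega$ and $U_i$ is a neighborhood of $y^i$. Then there are
$i<i'<\lambda^+$ such that $y^{i'}\in U_i$.
\end{theorem}

\begin{proof}
Fix a base of cardinality $\lambda$ for $(K,\pi)^\omega$. Shrinking the
neighborhoods, we can assume that each $U_i$ is the intersection of a
member of this base with finitely many sets of the form $W^j_{\xi,m}$.
Apart from the ordinals $\xi$, there are only $\lambda$ possibilities for
the data describing $U_i$. Hence, passing to a subsequence of length
$\lambda^+$ and reindexing, we can assume that
\[
y^i\in U_i=B\cap\bigcap_{l<k}W^{j_l}_{\xi(i,l),m_l},
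\]
where $B$, $k$, the $j_l$'s and the $m_l$'s do not depend on $i$.

Thinning out $k$ more times, we can also assume that each function
$i\mapsto\xi(i,l)$ is either constant or strictly increasing. Let $J$ be
the set of those $l<k$ for which it is strictly increasing. Thus
$\xi(i,l)\geq i$ for $l\in J$. All the points $y^i$ belong to $B$ and to
the sets corresponding to indices $l\notin J$. So it is enough to find
$i<i'$ such that

\smallskip

(*) $y^{i'}_{j_l}(n)>f_{\xi(i,l)}(n)$, for every $l\in J$ and every
$n\geq m_l$.

\smallskip

For $p<\omega$, call $\langle y^i_{j_l}{\restriction}p\mid l\in J\rangle$
the \emph{$p$-trace} of $i$. There is only one $0$-trace, and for $p>0$
there are at most $\kappa_{p-1}$ possible $p$-traces. Let $R_n$ be the set
of those $i$ which, for some $p\leq n$, are the least index having their
$p$-trace. Then $|R_n|<\kappa_n$. Since $\kappa_n$ is regular, the formula
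\[
h(n)=\sup\{f_{\xi(i,l)}(n)\mid i\in R_n,\ l\in J\}
\]
defines a member of $\prod_{n<\omega}\kappa_n$.

The set $\bigcup_{n<\omega}R_n$ is bounded in $\lambda^+$. Choose $i'$
larger than all its members and such that $h<^*f_{i'}$. For $l\in J$ we
have
\[
h<^*f_{i'}\leq^*f_{\xi(i',l)}<^*y^{i'}_{j_l}.
\]
Hence there is $p<\omega$ such that $y^{i'}_{j_l}(n)>h(n)$ for all
$n\geq p$ and all $l\in J$. Let $i$ be the least index with the same
$p$-trace as $i'$. Then $i\in R_n$ for every $n\geq p$; in particular,
$i<i'$.

Let us check (*). Suppose that $l\in J$ and $n\geq m_l$. If $n<p$, then
$y^{i'}_{j_l}(n)=y^i_{j_l}(n)>f_{\xi(i,l)}(n)$, since $y^i\in U_i$. If
$n\geq p$, then $y^{i'}_{j_l}(n)>h(n)\geq f_{\xi(i,l)}(n)$, since
$i\in R_n$.
\end{proof}

\begin{corollary}
\label{hlcor}
Every subspace of $(K,\tau)^\omega$ has Lindel\"of number $\leq\lambda$.
In particular, every discrete subspace has cardinality $\leq\lambda$.
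\end{corollary}

\begin{proof}
Suppose that a subspace is covered by a family of open sets, but by no
$\lambda$ of them. By recursion on $i<\lambda^+$, choose a point $y^i$ of
the subspace outside all the sets chosen earlier, and a member $U_i$ of
the family containing $y^i$. This contradicts Theorem \ref{hl}.
\end{proof}

\section{Towers and the Lindel\"of property.}
\label{towers}

It remains to see that $(K,\tau)^\omega$ is Lindel\"of. Only
\ref{props}(i)--(iii) are relevant here, so we turn them into a
definition.

\begin{definition}
\label{towerdef}
Let $C$ be a topological space and $\theta$ an infinite ordinal. A
\emph{tower of length $\theta$} in $C$ is a family
$(W_{\xi,m})_{\xi<\theta,\,m<\omega}$ of closed $G_\delta$ subsets of $C$
such that:

(T1) $W_{\xi,m}$ is a relatively open subset of $W_{\xi,m+1}$;

(T2) if $\xi<\eta<\theta$ and $m<\omega$, then
$W_{\eta,m}\subseteq W_{\xi,m'}$ for some $m'<\omega$.
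\end{definition}

\begin{theorem}
\label{tower}
Suppose that $C$ is a compact zero-dimensional Hausdorff space and that,
for each $j<\omega$, $(W^j_{\xi,m})_{\xi<\theta,\,m<\omega}$ is a tower in
$C$. Then the topology generated by the topology of $C$ together with all
the sets $W^j_{\xi,m}$ is Lindel\"of.
\end{theorem}

The proof depends on the next lemma, which says that every nonempty closed
set has a point at which its two relative topologies agree. Until the end
of the proof of Theorem \ref{tower}, topological terms refer to the
original topology of $C$, unless otherwise stated.

\begin{lemma}
\label{point}
Under the hypotheses of Theorem \ref{tower}, every nonempty closed
$P\subseteq C$ contains a point $x$ with the following property: whenever
$x\in W^j_{\xi,m}$, the set $P\cap W^j_{\xi,m}$ is a neighborhood of $x$
in $P$.
\end{lemma}

\begin{proof}
Let $O$ be a nonempty relatively clopen subset of $P$, and let $j<\omega$.
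Define $r_j(O)$ to be the least $\xi<\theta$ such that
$O\not\subseteq W^j_{\xi,m}$ for every $m<\omega$; if there is no such
$\xi$, put $r_j(O)=\theta$.

If $r_j(O)<\theta$ and $m<\omega$, then $O\setminus W^j_{r_j(O),m}$ is
nonempty and open in $P$. Fix a nonempty relatively clopen subset of $P$
contained in it, and call this set $O[j,m]$. Let $\mathcal O$ be the
smallest family which contains $P$ and is closed under the partial
operations $O\mapsto O[j,m]$. The family $\mathcal O$ is countable, and it
has the following property.

\smallskip

(**) If $O\in\mathcal O$, $r_j(O)\leq\delta<\theta$ and $m<\omega$, then
some member of $\mathcal O$ is contained in $O$ and is disjoint from
$W^j_{\delta,m}$.

\smallskip

Indeed, $W^j_{\delta,m}\subseteq W^j_{r_j(O),m'}$ for some $m'$. This is
trivial if $\delta=r_j(O)$, and follows from (T2) otherwise. Then
$O[j,m']$ is as required.

Let $R=\{0\}\cup\{r_j(O)\mid O\in\mathcal O,\ j<\omega\}$, and let $\Delta$
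be the set of suprema of nonempty subsets of $R$. The point of the proof is
that $\Delta$ is \emph{countable}. To see this, notice that between any two
members of $\Delta\setminus R$ there is a member of $R$. Hence
$\delta\mapsto\min(R\setminus\delta)$ is injective on
$\Delta\setminus(R\cup\{\sup R\})$, and $R$ is countable.

Enumerate $\omega\times(\Delta\cap\theta)\times\omega$ as
$(j_k,\delta_k,m_k)_{k<\omega}$. We define a decreasing sequence
$(O_k)_{k<\omega}$ in $\mathcal O$, starting with $O_0=P$. If
$r_{j_k}(O_k)\leq\delta_k$, use (**) to choose $O_{k+1}\subseteq O_k$
disjoint from $W^{j_k}_{\delta_k,m_k}$. Otherwise, let $O_{k+1}=O_k$. By
compactness, there is $x\in\bigcap_{k<\omega}O_k$.

Fix $j$, and let $\delta=\sup_{k<\omega}r_j(O_k)$. Thus $\delta\in\Delta$.

\smallskip

{\it Claim. If $x\in W^j_{\xi,m}$, then $\xi<\delta$.}

\smallskip

This is obvious if $\delta=\theta$, so suppose that $\delta<\theta$. For
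each $m'<\omega$, the triple $(j,\delta,m')$ was considered at some stage
$k$. At that stage $r_j(O_k)\leq\delta$, so $O_{k+1}$ was chosen disjoint
from $W^j_{\delta,m'}$. Hence $x\notin W^j_{\delta,m'}$ for every $m'$. By
(T2), $x\notin W^j_{\xi,m}$ whenever $\xi\geq\delta$, and the Claim is
proved.

\smallskip

Now suppose that $x\in W^j_{\xi,m}$. By the Claim, $\xi<r_j(O_k)$ for some
$k$. By the definition of $r_j$, there is $m'$ such that
$O_k\subseteq W^j_{\xi,m'}$, and by (T1) we can take $m'\geq m$. Again by
(T1), $W^j_{\xi,m}$ is relatively open in $W^j_{\xi,m'}$. Therefore
$O_k\cap W^j_{\xi,m}$ is open in $P$, and it contains $x$.
\end{proof}

\begin{proof}[Proof of \ref{tower}]
Let $\mathcal U$ be a cover of $C$ by sets which are open in the refined
topology. Call a subset of $C$ \emph{small} if it is covered by countably
many members of $\mathcal U$. Let $P$ be the set of those points of $C$
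which have no small neighborhood in the original topology. Then $P$ is
closed. Every compact set disjoint from $P$ is small, hence so is every
$\sigma$-compact set disjoint from $P$. In particular, it is enough to
show that $P=\emptyset$.

Suppose not. Let $x\in P$ be given by Lemma \ref{point}, and choose
$U\in\mathcal U$ with $x\in U$. There are a clopen set $B$ and a set $Z$
such that $x\in B\cap Z\subseteq U$, where $Z$ is either $C$ or an
intersection of finitely many members of the towers. Notice that $Z$ is a
$G_\delta$ set. By the choice of $x$, the set $P\cap Z$ is a neighborhood
of $x$ in $P$. Hence, shrinking $B$, we can assume that
$B\cap P\subseteq Z$.

Now $B\setminus Z$ is an $F_\sigma$ subset of a compact space, so it is
$\sigma$-compact. It is disjoint from $P$, so it is small. Since
$B\subseteq U\cup(B\setminus Z)$, the neighborhood $B$ of $x$ is small,
too. This contradicts $x\in P$.
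\end{proof}

\begin{corollary}
\label{lind}
The space $(K,\tau)^\omega$ is Lindel\"of. Hence so are $(K,\tau)$ and,
for every $\xi<\lambda^+$, all the finite and countable powers of $X_\xi$.
\end{corollary}

\begin{proof}
By \ref{props}(i)--(iii), for each $j$ the sets $W^j_{\xi,m}$ form a tower
of length $\lambda^+$ in $(K,\pi)^\omega$. So Theorem \ref{tower} applies.
The other spaces are homeomorphic to closed subspaces of
$(K,\tau)^\omega$.
\end{proof}

\begin{remark}
It is essential that we declare open only those cones which come from the
scale. Suppose, instead, that $\{x\in K\mid x(n)>g(n)\text{ for all }n\}$
is declared open for every $g\in\prod_{n<\omega}\kappa_n$. Consider the
set of those $x\in\{1,2\}^\omega$ such that $x(2n)+x(2n+1)=3$ for every
$n$. It is $\pi$-closed and uncountable, and its members are pairwise
incomparable in the pointwise order. So it becomes closed and discrete,
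and the resulting space is not Lindel\"of.

On the other hand, we have not assumed that the scale is continuous, or
good in the sense of pcf theory (compare with \cite{KL}). This is why no
hypothesis beyond ZFC is needed.
\end{remark}

\section{Powers, groups and ultrafilters.}
\label{appl}

We can now put the pieces together.

\begin{proof}[Proof of \ref{main}]
Let $X$ be the space of Definition \ref{space}. Its Lindel\"of number is
at least $\lambda$ by Proposition \ref{basic}(a), and at most $\lambda$ by
Corollary \ref{hlcor}. Clause (b) also follows from Corollary \ref{hlcor}.

As for (c), let $A\subseteq X^\omega$ and $|A|\leq\lambda$. By Proposition
\ref{basic}(c), $A\subseteq(X_\xi)^\omega$ for some $\xi$. This set is
closed in $X^\omega$, and it is Lindel\"of by Corollary \ref{lind}. Hence
the closure of $A$ in $X^\omega$ is Lindel\"of.

By (b) and (c), $X^\omega$ is discretely Lindel\"of. This property is
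inherited by closed subspaces, hence by the finite powers of $X$.
\end{proof}

Since $\lambda$ can be taken arbitrarily large, the Lindel\"of numbers of
the closures of discrete subspaces impose no bound at all on the
Lindel\"of number of a Tychonoff space. The same is true for topological
groups.

\begin{corollary}
\label{group}
For every singular $\lambda$ of cofinality $\omega$ there is a subgroup of
a power of $\mathbb Z_2$ which is discretely Lindel\"of and has Lindel\"of
number $\lambda$.
\end{corollary}

\begin{proof}
Let $G$ be the group of finite subsets of $X$ under symmetric difference.
For $A$ clopen in $X$, let $\chi_A(s)=|s\cap A|\bmod 2$. The homomorphisms
$\chi_A:G\to\mathbb Z_2$ separate the points of $G$, so they embed $G$ in
a power of $\mathbb Z_2$. Give $G$ the induced topology.

Since $X$ is zero-dimensional, $x\mapsto\{x\}$ is a topological embedding
of $X$ into $G$. Its range is closed. Indeed, $\chi_X$ separates
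$\emptyset$ from the singletons. If $|s|\geq2$, choose disjoint clopen sets
$A$ and $A'$, each meeting $s$ in exactly one point; then the neighborhood
$\{t\in G\mid\chi_A(t)=\chi_{A'}(t)=1\}$ of $s$ contains no singleton.
Hence the Lindel\"of number of $G$ is at least $\lambda$.

The group $G$ is the union of the ranges of the continuous maps
\[
\sigma_k:X^k\to G,\qquad
\sigma_k(x_1,\dots,x_k)=\{x_1\}\triangle\cdots\triangle\{x_k\}
\qquad(k<\omega).
\]
By Corollary \ref{hlcor}, every subspace of $G$ has Lindel\"of number
$\leq\lambda$. Thus $G$ has Lindel\"of number exactly $\lambda$, and each
of its discrete subspaces has cardinality $\leq\lambda$. By the regularity
of $\lambda^+$, each discrete subspace is therefore contained in
$G_\xi=\{s\in G\mid s\subseteq X_\xi\}$, for some $\xi<\lambda^+$.

Now $G_\xi=\bigcup_{k<\omega}\sigma_k((X_\xi)^k)$ is Lindel\"of, by
Corollary \ref{lind}. It remains to check that $G_\xi$ is closed. If
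$s\notin G_\xi$, pick $x\in s\setminus X_\xi$, and choose a clopen set $A$
disjoint from $X_\xi$ with $A\cap s=\{x\}$. Then $\chi_A$ vanishes on
$G_\xi$, while $\chi_A(s)=1$.
\end{proof}

Finally, we return to the dichotomy recalled in the introduction. Each of the two
alternatives in Theorem \ref{dich} obstructs the $D$-compactness of $X$,
and there is no other obstruction.

\begin{prop}
\label{dcomp}
For every ultrafilter $D$, the following are equivalent:

(a) $X$ is $D$-compact;

(b) $D$ is neither $\omega$-decomposable nor $\lambda^+$-decomposable;

(c) $D$ is not $(\lambda,\lambda)$-regular.
\end{prop}

\begin{proof}
Clauses (b) and (c) are equivalent by Theorem \ref{dich}. Let $D$ be over
$I$.

(b)$\Rightarrow$(a). Let $(x_i)_{i\in I}$ be a sequence in $X$. Since $D$
is countably complete, the $\tau$-closures in $K$ of the sets
$\{x_i\mid i\in A\}$, for $A\in D$, have the countable intersection
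property. By Corollary \ref{lind} they have a common point, and such a
point is a $D$-limit. It belongs to $X$ by Proposition \ref{basic}(b).

(a)$\Rightarrow$(b). Every sequence has a unique $D$-limit in $(K,\pi)$,
and a $D$-limit with respect to $\tau$ must coincide with it. So, if (b)
fails, it is enough to find a sequence in $X$ whose $D$-limit in $(K,\pi)$
is outside $X$.

If $\varphi$ is an $\omega$-decomposition of $D$, take
$(y_{\varphi(i)})_{i\in I}$, with the $y_k$'s as in Remark \ref{yk}.
Otherwise, $D$ is countably complete and has a $\lambda^+$-decomposition
$\varphi$. In this case, take $x_i=f_{\varphi(i)}$. For each
$\xi<\lambda^+$ we have $\{i\mid x_i\in W_\xi\}\in D$, hence
$\{i\mid x_i\in W_{\xi,m}\}\in D$ for some $m$. Since $W_{\xi,m}$ is
$\pi$-closed, it contains the $D$-limit. Thus the limit belongs to every
$W_\xi$, so it is not in $X$.
\end{proof}

\section{Further remarks.}
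\label{fr}

\begin{remarks}
(a) The weight and the density of $X$ both equal $\lambda^+$. Indeed,
$\tau$ has a subbase of cardinality $\lambda^+$, while no set of
cardinality $\leq\lambda$ is dense, by Theorem \ref{main}(a)(c). In
particular, for $\lambda=\aleph_\omega$ we get a counterexample of weight
$\aleph_{\omega+1}$, regardless of cardinal arithmetic.

(b) The bounds in Theorem \ref{main}(b)(c) fit together exactly. By (a)
above, clause (c) fails for sets of cardinality $\lambda^+$. On the other
hand, $X$ does contain a discrete subspace of cardinality $\lambda$: take
the points which have exactly one nonzero coordinate, whose value is a
successor ordinal.
\end{remarks}

We conclude with some questions which the construction leaves unanswered.

\begin{problems}
(a) Is there, in ZFC, a \emph{normal} discretely Lindel\"of space which is
not Lindel\"of?

(b) Suppose that every discrete subspace of a Tychonoff space has
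$\sigma$-compact closure. Is the space necessarily Lindel\"of?

(c) Is there, in ZFC, a discretely Lindel\"of Tychonoff space of weight
$\aleph_\omega$ which is not Lindel\"of?
\end{problems}

\end{document}
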